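\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof\,}}{\hfill$\Box$\medskip}

\title{On the primitive set saturation game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of integers is \emph{primitive} if none of its elements divides another. In the \emph{primitive set game}, proposed by Erd\H{o}s in 1992, Max and Mini alternately add integers from $\{2,\ldots,n\}$ to a common primitive set until it cannot be extended. Max wants the final set to be large and Mini wants it to be small. Let $s(n)$ be its size under optimal play. Erd\H{o}s asked how large $s(n)$ is, and in particular whether it is linear in $n$.

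We prove that, whoever starts,
$$
\frac{n}{(\log n)^{0.7}} \leq s(n) \leq \frac{n}{(\log n)^{0.53}}
$$
for all sufficiently large $n$. This answers the question about linearity in the negative. It also shows that $s(n)$ is separated by a power of $\log n$ from both the smallest and the largest size of a maximal primitive set.
\end{abstract}

\section{Introduction} \label{sec::intro}

Let $n$ be a positive integer and let $A \subseteq \{2,\ldots,n\}$ be \emph{primitive}, meaning that no element of $A$ divides another. An integer $x \in \{2,\ldots,n\} \setminus A$ is \emph{legal} if $A \cup \{x\}$ is primitive, and $A$ is \emph{saturated} if no integer is legal. In the \emph{primitive set game} the set $A$ is initially empty. Two players, Max and Mini, move alternately, and a move consists of claiming a legal integer and adding it to $A$. Play stops when $A$ is saturated. Max tries to make the final set as large as he can, and Mini as small as she can. Its size under optimal play is the \emph{score} $s(n)$. Everything we prove holds for either choice of the first player.

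The extreme sizes of saturated sets give immediate bounds. The elements of a primitive set have distinct odd parts, so there are at most $\lceil n/2 \rceil$ of them, and the integers in $(n/2,n]$ attain this bound. At the other end, the primes form a saturated set. No saturated set is much smaller, since every prime in $(\sqrt n, n]$ must divide one of its elements and no element has two such factors. Hence
\begin{equation} \label{eq::trivial}
(1-o(1)) \frac{n}{\log n} \leq s(n) \leq \left\lceil \frac n2 \right\rceil .
\end{equation}

Games of this type go back to Hajnal's triangle-free game, whose length was first studied by F\"uredi, Reimer and Seress~\cite{FRS}; see~\cite{BHW,PV} for later bounds. Hefetz, Krivelevich, Naor and Stojakovi\'c~\cite{HKNS} investigated saturation games for connectivity, colorability and matchings. They found scores close to the largest size of a saturated graph, as well as scores close to the smallest.

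The primitive set game is due to Erd\H{o}s~\cite{Erdos} and is Problem 872 in Bloom's collection~\cite{Bloom}. The problem asks how long Max can make the game last, and specifically whether he can guarantee $\varepsilon n$ moves for a fixed $\varepsilon > 0$, or even $(1-\varepsilon)n/2$ moves. The earlier work known to us is unrefereed and appeared in the discussion at~\cite{Bloom}; we quote it from memory. An argument produced by GPT-5.2 Pro and reported by Price gives $s(n) \leq (23/48+o(1))n$, which rules out the second possibility. Buddhdev~\cite{Bud} obtained the upper bound $0.19n$ and a lower bound of order $n \log\log n/\log n$. We also recall announcements of a further factor $\log\log n$ in the lower bound and of the estimate $s(n) = o(n)$. We could not consult these, and we claim no priority for the qualitative statement $s(n) = o(n)$. We know of no earlier result that improves either side of~\eqref{eq::trivial} by a power of $\log n$.

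Our first result gives such an improvement for Mini.

\begin{theorem} \label{th::upper}
$s(n) \leq n/(\log n)^{0.53}$ for every sufficiently large $n$.
\end{theorem}

In view of the earlier lower bounds, one might guess that Mini can go further and hold the score to $n/(\log n)^{1-o(1)}$. Our second result shows that she cannot.

\begin{theorem} \label{th::lower}
$s(n) \geq n/(\log n)^{0.7}$ for every sufficiently large $n$.
\end{theorem}

\begin{remark}
Both specific questions of Erd\H{o}s therefore have a negative answer, and $s(n) = n/(\log n)^{\Theta(1)}$ with an exponent bounded away from both trivial values $0$ and $1$. We do not determine the exact exponent.
\end{remark}

Our strategies bear some resemblance to those of~\cite{HKNS}. There a player spends few moves on a skeleton which forces the size of \emph{every} saturated extension. In the colorability games the skeleton is built by replying at the place where the opponent has just moved. Here Mini builds her skeleton in the first $O(n/\log^3 n)$ moves and then plays arbitrarily. Max builds his by local replies: he answers a move of Mini with a number that has the same large prime factors, and whose smallest prime factors are close to hers.

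The proofs have two main ingredients. Mini chooses her moves using a potential in the style of Erd\H{o}s and Selfridge~\cite{ES} and Beck~\cite{Beck}. Its weights come from a size-biased random ordering of prime factors, which is the process behind the von Mangoldt chains of Alexeev et al.~\cite{ABL}. Max uses a single move to make many small numbers illegal at once, an idea which also appears in~\cite{Bloom,Bud}. The difficulty is that Mini can obstruct such moves in advance, and we overcome it with a system of nested partitions of the primes.

\subsection{Notation and preliminaries}

The letters $p$ and $q$ denote primes, $\omega(x)$ is the number of distinct prime factors of $x$, and logarithms are natural. We always assume that $n$ is large. Every $o(1)$ term tends to $0$ as $n \to \infty$, uniformly in the other variables. We use the Prime Number Theorem, Mertens' estimate $\sum_{p \leq t} 1/p = \log\log t + c_0 + O(1/\log t)$, and the following standard bound.

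\begin{theorem}[see {\cite[Chapter 0]{HT}}] \label{th::mult}
There is an absolute constant $C$ such that every multiplicative function $f$ with values in $[0,1]$ satisfies, for all $n \geq 2$,
$$
\sum_{x \leq n} f(x) \leq \frac{Cn}{\log n} \exp\Big(\sum_{p \leq n} \frac{f(p)}{p}\Big).
$$
\end{theorem}

At any moment of the game, an integer $x \leq n$ is \emph{dead} if it is divisible by a number claimed by Mini (possibly $x$ itself), and is \emph{alive} otherwise. In particular, $1$ is always alive. An integer is \emph{protected} if it divides a claimed number (possibly itself). Dead numbers and protected numbers are illegal. A number which is alive and protected stays alive forever, since none of its divisors is legal.

The next lemma allows Max to ignore the side effects of his own moves.

\begin{lemma} \label{lem::protect}
Suppose that Max only claims legal numbers which have no legal proper multiple. Then the following hold.
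\begin{description}
\item[(a)] At all times, every alive number in $\{2,\ldots,n\}$ is legal or protected.
\item[(b)] Given an alive number $m \geq 2$, Max has a move of this kind after which $m$ is protected, provided that it is his turn and the game is not over.
\item[(c)] At the end of the game, every alive number in $(n/2,n]$ belongs to $A$.
\end{description}
\end{lemma}

\begin{proof}
We first show, by induction on time, that whenever Max claims a number $m$, every proper multiple $x \leq n$ of $m$ is already dead. Just before this move $x$ is illegal, and it is not protected because $m$ is not. So $x$ is a proper multiple of a claimed number. If Mini claimed that number, then $x$ is dead by definition. If Max did, then $x$ is dead by the induction hypothesis.

Thus an alive number is never a proper multiple of a claimed one, which gives (a). For (b), Max claims the largest legal multiple of $m$ if $m$ is legal, and the largest legal number if $m$ is already protected. Finally, (c) follows from (a), since a protected number in $(n/2,n]$ has itself been claimed.
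\end{proof}

We refer to the move in (b) as \emph{protecting} $m$. We say that Max \emph{passes} if he claims the largest legal number.

Theorem~\ref{th::upper} is proved in Section~\ref{sec::upper} and Theorem~\ref{th::lower} in Section~\ref{sec::lower}. Section~\ref{sec::open} discusses what remains open.

\section{Shortening the game} \label{sec::upper}

In this section we take the side of Mini.

\medskip
\noindent\textbf{Proof of Theorem~\ref{th::upper}}
We begin with an outline. We give each potential move $d$ of Mini a weight $\lambda(d) \in [0,1]$, in such a way that the divisors of comparable size of any one number have total weight at most $1$. Mini can then play so that, in effect, each $x$ survives with probability $\prod_{d \mid x} (1+\lambda(d))^{-1}$. For our weights $\sum_{d \mid x} \lambda(d)$ is at least about $\omega(x)$, so this product is at most about $2^{-\omega(x)}$. That already gives the exponent $1/2-o(1)$, and a closer look at the product gives $0.53$.

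Put $\ell = \log\log n$ and $y = (\log n)^3$. Let $\mathcal D$ be the set of squarefree integers $d$ with $1 < d \leq n/y$ all of whose prime factors exceed $y$. Call a function $\lambda : \mathcal D \to [0,1]$ \emph{admissible} if
\begin{equation} \label{eq::window}
\sum_{d \in \mathcal D,\ d \mid m,\ t \leq d < ty} \lambda(d) \leq 1
\qquad \text{for all integers $m \leq n$ and all real $t \geq 1$.}
\end{equation}

\begin{lemma} \label{lem::potential}
If $\lambda$ is admissible, then
$$
s(n) \leq \sum_{x \leq n} \ \prod_{d \in \mathcal D,\ d \mid x} \frac{1}{1+\lambda(d)} + O\Big(\frac{n}{\log n}\Big).
$$
\end{lemma}

\begin{proof}
Given a position and $x \in \{2,\ldots,n\}$, let $w(x) = 0$ if some claimed number divides $x$. Otherwise let $w(x)$ be the product of $(1+\lambda(d))^{-1}$ over the \emph{legal} $d \in \mathcal D$ which divide $x$. Write
$$
\Phi = \sum_x w(x) \qquad \text{and} \qquad \Phi(d) = \sum_{x:\ d \mid x} w(x).
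$$
Mini plays in two stages.
\begin{description}
\item[Stage I:] As long as $\mathcal D$ contains a legal number on her turn, Mini claims a legal $d \in \mathcal D$ for which $\Phi(d)$ is largest. In case of a tie she takes the smallest such $d$.
\item[Stage II:] Mini makes arbitrary legal moves.
\end{description}

Consider a move $d$ of Mini in Stage I and let $W = \Phi(d)$. No legal $d' \in \mathcal D$ is a proper divisor of $d$, since it would satisfy $\Phi(d') \geq \Phi(d)$ and $d' < d$. So her move sets $w(x) = 0$ for the multiples of $d$ and changes no other value of $w$. It decreases $\Phi$ by $W$, and afterwards $\Phi(d') \leq W$ for every legal $d' \in \mathcal D$.

Suppose that Max replies with $m$. Let $d_1 < \cdots < d_k$ be the divisors of $m$ in $\mathcal D$ which were legal just before his reply, and let $w$ refer to that moment. If $k = 0$, then $\Phi$ does not increase. Otherwise put
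$$
w_i(x) = w(x) \prod_{j < i,\ d_j \mid x} (1+\lambda(d_j)) \qquad (1 \leq i \leq k+1),
$$
and note that $w_i(x) \leq 1$. The new value of $w(x)$ is $0$ or $w_{k+1}(x)$. By telescoping, $\Phi$ increases by at most
\begin{equation} \label{eq::increase}
\sum_{i=1}^k \lambda(d_i) \sum_{x:\ d_i \mid x} w_i(x).
\end{equation}

First let $d_i < d_1 y$, and let $x$ be a multiple of $d_i$ with $w_i(x) \neq w(x)$. Then $d_j \mid x$ for some $j < i$. We have $d_j \nmid d_i$, because $1 < d_i/d_j < y$ and all prime factors of $d_i$ exceed $y$. Hence $x$ is divisible by $d_i p$ for some prime $p > y$ dividing $m$. There are at most $\log n$ such primes, so the inner sum in~\eqref{eq::increase} is at most $W + n \log n/(d_1 y)$. By~\eqref{eq::window}, the same bound holds for the total contribution of all $i$ with $d_i < d_1 y$.

For every other $i$ we bound the inner sum by $n/d_i$. Applying~\eqref{eq::window} with $t = d_1 y^j$ for $j = 1,2,\ldots$, we see that these indices contribute at most $2n/(d_1 y)$. Therefore the two moves together increase $\Phi$ by at most $3n \log n/(d_1 y)$.

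If Max starts the game, the same estimate applies to his first move with $W = n/y$, since every element of $\mathcal D$ exceeds $y$. The number $d_1$ becomes illegal after the move of Max, so different moves yield different values of $d_1$. Hence throughout Stage I the potential exceeds its initial value by at most
$$
\frac ny + \frac{3n \log n}{y} \sum_{d \in \mathcal D} \frac 1d = O\Big(\frac{n}{\log n}\Big).
$$

At most $2|\mathcal D|+1 \leq 2n/y+1$ moves are made during Stage I. At its end no element of $\mathcal D$ is legal, so $\Phi$ counts the integers in $\{2,\ldots,n\}$ which have no claimed divisor. All later moves are among these integers, and the lemma follows.
\end{proof}

We now choose the weights. By a \emph{clock of rate $\mu$} we mean an exponential random variable of rate $\mu$, viewed as the time at which the clock rings. A clock of rate $0$ never rings, and all clocks are independent. Recall that the minimum of several clocks is a clock whose rate is the sum of their rates, and that a clock of rate $\mu$ rings before one of rate $\nu$ with probability $\mu/(\mu+\nu)$.

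For $d \in \mathcal D$, take a clock of rate $\log p$ for each $p \mid d$, and let $\lambda_0(d)$ be the probability that all of them ring before a further clock of rate $\log(n/d)$. Call $d$ \emph{rigid} if all its prime factors are at least $yn/d$. Define
$$
\lambda(d) = \begin{cases} 1 & \text{if $d$ is rigid,} \\ \lambda_0(d) & \text{otherwise.} \end{cases}
$$

For $m \leq n$ let $\bar m$ be the product of the distinct primes $p > y$ which divide $m$. The \emph{experiment for $m$} consists of a clock of rate $\log p$ for each $p \mid \bar m$, together with a \emph{spare} clock of rate $\log(n/\bar m)$. If $d \in \mathcal D$ divides $m$, then the clocks which do not belong to primes of $d$ have total rate $\log(n/d)$. Consequently,
\begin{equation} \label{eq::clocks}
\lambda_0(d) = \Pr\big(\text{the first $\omega(d)$ clocks to ring are those of the primes of $d$}\big).
\end{equation}

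\begin{claim} \label{c::admissible}
The function $\lambda$ is admissible.
\end{claim}

\begin{proof}
Fix $m$ and $t$. For any outcome of the experiment for $m$, the numbers $d$ for which the event in~\eqref{eq::clocks} occurs form a chain under divisibility. Consecutive ratios in this chain exceed $y$, so at most one of its members lies in $[t,ty)$. Taking expectations proves~\eqref{eq::window} for $\lambda_0$.

Now let $d$ and $d'$ be distinct divisors of $m$ in $\mathcal D$, with $d$ rigid. If $d \mid d'$, then $d' > dy$. Otherwise some prime $p$ of $d$ does not divide $d'$, and then $d' \leq n/p \leq d/y$. Thus a sum in~\eqref{eq::window} which includes a rigid number has no other term.
\end{proof}

Call $x \leq n$ \emph{regular} if $\log(n/\bar x) \leq \ell^3$ and $\omega(x) \leq 3\ell$.

\begin{claim} \label{c::regular}
All but $O(n/\log n)$ of the integers $x \leq n$ are regular.
\end{claim}

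\begin{proof}
We have $\sum_{x \leq n} 2^{\omega(x)} \leq n(1+\log n)$ and $2^{3\ell} > (\log n)^2$. So the second condition fails for $O(n/\log n)$ integers.

Only $O(n/y)$ integers $x \leq n$ are at most $n/y$ or are divisible by the square of a prime $p > y$. If any other $x$ violates the first condition, then it has a divisor $z > S := e^{\ell^3}/y$ composed of primes $p \leq y$. Put $\sigma = 1/\log y = 1/(3\ell)$. Summing over such $z$, we find that the number of these $x$ is at most
$$
\sum_z \frac nz \leq n S^{-\sigma} \prod_{p \leq y} \big(1-p^{\sigma-1}\big)^{-1} \leq n\, e^{1-\ell^2/3}\, \ell^{O(1)} = O\Big(\frac n{\log n}\Big).
$$
Here we used $p^\sigma \leq e$ and Mertens' estimate.
\end{proof}

Let $h(x)$ be the number of distinct prime factors of $x$ which exceed $e^{\ell^5}$, and put $\gamma = 0.0255$.

\begin{claim} \label{c::product}
Every regular $x$ satisfies
$$
\prod_{d \in \mathcal D,\ d \mid x} (1+\lambda(d)) \geq (9/4)^{h(x)} (\log n)^{-\gamma-o(1)}.
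$$
\end{claim}

\begin{proof}
We may assume that $h = h(x) \geq 2$. Write $\bar x = p_1 \cdots p_k$ with $p_1 > \cdots > p_k$, and put
$$
d_j = p_1 \cdots p_j, \qquad N_j = \log(n/d_j), \qquad u_j = N_j/N_{j-1},
$$
where $d_0 = 1$. Fix $1 \leq j \leq h-1$, and note that $N_j \geq \log p_{j+1} > \ell^5$. Let $\mathcal D_j$ be the set of divisors of $\bar x$ with exactly $j$ prime factors. Since $j < k$, we have $\mathcal D_j \subseteq \mathcal D$. We will show that
\begin{equation} \label{eq::level}
P_j := \prod_{d \in \mathcal D_j} (1+\lambda(d)) \geq (9/4-o(1))\, u_j^{\gamma}.
\end{equation}

We make three observations about the experiment for $x$. First, by~\eqref{eq::clocks}, the sum $\Lambda_j := \sum_{d \in \mathcal D_j} \lambda_0(d)$ is the probability that the spare clock is not among the first $j$ to ring. The spare clock precedes the clock of $p_i$, for a given $i \leq j$, with probability at most $\ell^3/\ell^5$. Since $j \leq 3\ell$, we get $\Lambda_j \geq 1-3/\ell$.

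Second, the event in~\eqref{eq::clocks} for $d_j$ requires the clock of $p_j$ to precede all the clocks outside $d_j$. Hence
$$
\lambda_0(d_j) \leq \frac{\log p_j}{\log p_j + N_j} = 1-u_j.
$$
Third, every other $d \in \mathcal D_j$ contains a prime $q$ and omits a prime $p > q$ of $\bar x$. The clock of $q$ has to precede that of $p$, so $\lambda_0(d) \leq 1/2$.

We now consider two cases.
\begin{description}
\item[(1)] The number $d_j$ is rigid. Then
$$
P_j \geq 2\big(1+\Lambda_j-\lambda_0(d_j)\big) \geq (2-o(1))(1+u_j).
$$
The weighted AM--GM inequality gives $1+u \geq \gamma^{-\gamma}(1-\gamma)^{-(1-\gamma)} u^\gamma$ for all $u > 0$. Since $\gamma^{-\gamma}(1-\gamma)^{-(1-\gamma)} = 1.126\ldots > 9/8$, we obtain~\eqref{eq::level}.
\item[(2)] The number $d_j$ is not rigid. Then $\log p_j < N_j + \log y = (1+o(1))N_j$. So there is $\tau = 1/2+o(1)$ such that $\lambda_0(d) \leq \tau$ for all $d \in \mathcal D_j$. By concavity of the logarithm, $1+\lambda(d) \geq (1+\tau)^{\lambda_0(d)/\tau}$. Hence $P_j \geq (1+\tau)^{\Lambda_j/\tau} = 9/4-o(1)$, and~\eqref{eq::level} follows as $u_j \leq 1$.
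\end{description}

Multiply~\eqref{eq::level} over $1 \leq j \leq h-1$. We have $u_1 \cdots u_{h-1} = N_{h-1}/N_0 \geq 1/\log n$. Moreover, $h \leq 3\ell$, so $(1-o(1))^h = (\log n)^{-o(1)}$. The claim follows.
\end{proof}

It remains to combine these estimates. The function $(4/9)^{h(x)}$ is multiplicative, so Theorem~\ref{th::mult} and Mertens' estimate give
$$
\sum_{x \leq n} (4/9)^{h(x)} \leq n (\log n)^{-5/9}\, \ell^{O(1)}.
$$
By Lemma~\ref{lem::potential} and Claims~\ref{c::admissible}--\ref{c::product},
$$
s(n) \leq n (\log n)^{-5/9+\gamma+o(1)} + O(n/\log n).
$$
Since $5/9-\gamma > 0.53$, the proof is complete. \hfill$\Box$

\section{Prolonging the game} \label{sec::lower}

In this section we take the side of Max.

\medskip
\noindent\textbf{Proof of Theorem~\ref{th::lower}}
Again we begin with an outline. Max tries to keep alive many numbers $x = p_1 \cdots p_k \in (n/2,n]$ in which each prime is larger than the product of all later ones. Mini can attack $x$ in two ways. She may claim an initial product $p_1 \cdots p_i$. Max then protects a similar product, and so he saves half of these. Alternatively, she may claim a divisor $e p_i$, where $e$ is a proper divisor of $p_1 \cdots p_{i-1}$. Such a divisor leaves room for Max to multiply $e$ by a whole block of primes close to $p_i$, and so he saves most of these. His product must not be divisible by any earlier move of Mini, including moves which divide no target $x$. To ensure this, the blocks used for $e$ will refine those used for the divisors of $e$.

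We first fix the constants.

\begin{lemma} \label{lem::constants}
There are $\beta \in (0.3,0.31)$, $\varepsilon \in (0,1/4)$, $K > 8$ and $\delta > 0$ with the following property. Let $\kappa = 2+2\beta$, let $0 \leq a \leq 1/\kappa$ and let $v = (1-a)^2/\kappa$. Then $1/8 < v < 0.39$ and
\begin{equation} \label{eq::integral}
\frac{1}{2(1+\varepsilon)} \int_{1/K}^{v} \Big(\frac{1}{1-u} - 2a\Big) \Big(1-\frac uv\Big) u^{\beta-1}\, du \geq 1-\kappa a+\delta.
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $v$ follow from $2.6 < \kappa < 2.62$. Let $I(a)$ be one half of the integral of the same integrand over $(0,v)$. Using $1/(1-u) \geq 1+u$, we get
$$
I(a) \geq \frac12 \left( \frac{(1-2a)v^\beta}{\beta(1+\beta)} + \frac{v^{1+\beta}}{(1+\beta)(2+\beta)} \right) > 0.
$$
Bernoulli's inequality gives $(1-a)^{\kappa} \geq 1-\kappa a$, and also
$$
(1-2a)(1-a)^{2\beta} = (1-2a)\Big(1+\frac{a}{1-a}\Big)^{-2\beta} \geq (1-2a)\Big(1-\frac{2\beta a}{1-a}\Big) \geq 1-\kappa a.
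$$
Therefore $I(a) \geq J(\beta)(1-\kappa a)$, where
$$
J(\beta) = \frac{\kappa^{-\beta}}{2} \left( \frac{1}{\beta(1+\beta)} + \frac{1}{\kappa(1+\beta)(2+\beta)} \right).
$$
Since $J(0.3) > 0.3753 \cdot (2.5641+0.1286) > 1.01$, we can fix $\beta \in (0.3,0.31)$ with $J(\beta) > 1$. The continuous function $I(a)-(1-\kappa a)$ is then positive on $[0,1/\kappa]$, so it is at least $2\delta$ for some $\delta > 0$. The interval $(0,1/K)$ contributes at most $K^{-\beta}/\beta$ to $I(a)$, and $I$ is bounded. Hence~\eqref{eq::integral} holds when $K$ is large and $\varepsilon$ is small.
\end{proof}

Next we introduce the objects used by Max. For $1 \leq e \leq n$ write $N(e) = \log(n/e)$.

\medskip
\noindent\emph{Ranges.} A \emph{range} $R$ is the set of primes in an interval $(\rho/(1+\varepsilon), \rho]$, where $\rho = \rho_R$ is a positive integer power of $1+\varepsilon$. We say that $R$ \emph{lies in} a given interval if that interval contains $(\rho/(1+\varepsilon), \rho]$. By the Prime Number Theorem, $|R| = \Theta(\rho/\log\rho)$ for large $\rho$.

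\medskip
\noindent\emph{Stems.} The number $1$ is a \emph{stem}. If $r$ is a stem and $p$ is a prime with $\sqrt{2n/r} < p \leq n/r$, then $rp$ is a stem, called a \emph{child} of $r$. Such a child satisfies $p > 2n/(rp)$ and $N(rp) < N(r)/2$. By induction, every stem $r$ has the following properties.
\begin{description}
\item[(S1)] All prime factors of $r$ exceed $2n/r$.
\item[(S2)] The number $r$ is squarefree, and its prime factors belong to distinct ranges.
\item[(S3)] $2^{\omega(r)} N(r) \leq \log n$.
\end{description}
For (S2), note that each prime of $r$ is more than twice the new prime $p$ of a child $rp$, by (S1). In particular, the parent of a stem is obtained by removing its smallest prime. Also, two children of the same stem have no common multiple in $[1,n]$.

\medskip
\noindent\emph{Cells.} Let $R$ be a range and let $e \leq n$ be a squarefree number, possibly $1$, all of whose prime factors exceed $\rho_R$. Let $b(e,R)$ be the largest $b \in \{1,2,4,8,\ldots\}$ such that $e\rho_R^{\,b-1} \leq n$. By maximality,
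\begin{equation} \label{eq::blocksize}
\frac{1}{b(e,R)} \leq \frac{2\log\rho_R}{N(e)} \qquad \text{whenever } e < n.
\end{equation}
List the primes of $R$ in increasing order and cut the list into \emph{$e$-blocks} of $b(e,R)$ consecutive primes, the last block being possibly shorter. If $e' \mid e$, then $b(e,R)$ divides $b(e',R)$. Hence
\begin{equation} \label{eq::nested}
\text{every $e$-block is contained in an $e'$-block.}
\end{equation}
A \emph{cell} is a pair $(e,Q)$, where $Q$ is an $e$-block. Its \emph{members} are the numbers $e q_1 \cdots q_j \leq n$, where $j \geq 1$ and $q_1,\ldots,q_j$ are distinct primes of $Q$. A number is a member of at most one cell, since its smallest prime determines first $R$, then $e$ and then $Q$.

\medskip
During the game some pairs $(e,q)$ will be \emph{marked}, and marks are never erased. A prime $q$ is \emph{blocked for $e$} if $(e',q)$ is marked for some $e' \mid e$.

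We can now give the strategy of Max. If he moves first, he passes. Afterwards he replies to each move $d$ of Mini as follows.
\begin{description}
\item[(i)] Suppose that $d$ is a stem, say a child $rp$ of $r$. Max looks for an alive, unprotected child $rp'$ of $r$ with $p'$ in the same range as $p$. If there is one, he protects it. Otherwise he passes.
\item[(ii)] Suppose that $d$ is not a stem, that $d = e q_1 \cdots q_j$ is a member of a cell $(e,Q)$, and that no $q_i$ is blocked for $e$. The pair $(e,q_1)$ is marked, even if $d$ ends the game. After this, let
$$
Q^\circ = \{q \in Q : \text{$q$ is not blocked for $e$ and $eq$ is alive}\}.
$$
If $Q^\circ \neq \emptyset$, Max protects $m = e\prod_{q \in Q^\circ} q$. Otherwise he passes.
\item[(iii)] In every other case Max passes.
\end{description}
The marking rule maintains the following invariant.
\begin{description}
\item[$(*)$] If Mini has claimed a member $f$ of a cell $(e,Q)$ and $f$ is not a stem, then some prime of $Q$ which divides $f$ is blocked for $e$.
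\end{description}

\begin{claim} \label{c::feasible}
Max can follow this strategy. Moreover, rule (ii) is applied at most once to each cell.
\end{claim}

\begin{proof}
By Lemma~\ref{lem::protect}, for the first assertion it suffices to check that the number $m$ in rule (ii) is at most $n$ and is alive. Let $R$ be the range containing $Q$. Since $q_1 \notin Q^\circ$, we have $|Q^\circ| \leq b(e,R)-1$, and thus $m \leq n$.

Suppose that Mini has claimed a divisor $f$ of $m$. Write $f = e'g$, where $e' \mid e$ and $g$ is a product of primes of $Q^\circ$. If $\omega(g) \leq 1$, then $f$ divides $eq$ for some $q \in Q^\circ$, although $eq$ is alive. So $\omega(g) \geq 2$, and by (S2) the number $f$ is not a stem. By~\eqref{eq::nested}, $f$ is a member of a cell $(e',Q')$ with $Q' \supseteq Q$. Now $(*)$ shows that some prime of $g$ is blocked for $e'$, and hence for $e$. This contradicts the definition of $Q^\circ$.

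For the second assertion, suppose that rule (ii) is applied again to $(e,Q)$, after Mini claims $d' = e q'_1 \cdots q'_t$. Since $d'$ was legal, each $eq'_i$ was alive just before this move, and no $q'_i$ was blocked for $e$. The same was therefore true when $Q^\circ$ was defined in the first application. So all the $q'_i$ belong to $Q^\circ$ and $d'$ divides the protected number $m$. This contradicts the legality of $d'$.
\end{proof}

From now on we consider the final position, and the words alive and dead refer to it. For a stem $r$ define
$$
a(r) = \sum_{e \mid r,\ e \neq r} \frac{N(r)}{N(e)}.
$$
This quantity controls the damage Mini can do to the children of $r$ by claiming numbers which are not stems. Put $N_* = 4\log\log n$.

\begin{claim} \label{c::children}
Let $r$ be an alive stem with $N(r) \geq N_*$ and $a(r) \leq 1/\kappa$. Let $R$ be a range lying in $(\sqrt{2n/r},\, n/r]$. Then the number of $p \in R$ for which $rp$ is alive is at least
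$$
\Big(\frac12-o(1)\Big) \Big(1-2a(r)\frac{\log\rho_R}{N(r)}\Big) |R|.
$$
\end{claim}

\begin{proof}
Let $X$ be the set of $p \in R$ for which $rp$ is alive, and let $Y$ be the set of $p \in R$ for which Mini claimed $rp$. Let $B$ be the set of $p \in R$ such that $(e,p)$ is marked for some proper divisor $e$ of $r$.

We first show that $R = X \cup Y \cup B$. Suppose that $rp$ is dead. Since $r$ is alive, Mini claimed $ep$ for some $e \mid r$. If $e = r$, then $p \in Y$. Otherwise, (S1) gives $n/(ep) \geq r/e > p$, so $ep$ violates (S1) and is not a stem. All primes of $e$ exceed $2n/r > \rho_R$, so $ep$ is a member of a cell $(e,Q)$. By $(*)$, the prime $p$ is blocked for $e$, and thus $p \in B$.

Next, $|Y| \leq |X|+1$. Indeed, each move counted by $Y$ triggers rule (i). If Max finds a child to protect, then this child stays alive, and it differs from those he protected before. (The game is not over at this point, by Lemma~\ref{lem::protect}(a).) If he finds none, then every $rp'$ with $p' \in R$ is dead or protected, and no further move counted by $Y$ is possible. It follows that
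$$
2|X| \geq |R|-|B|-1.
$$

By Claim~\ref{c::feasible}, for each $e$ there is at most one marked pair $(e,p)$ per $e$-block. Hence, by~\eqref{eq::blocksize} and (S3),
$$
|B| \leq \sum_{e \mid r,\ e \neq r} \Big(\frac{|R|}{b(e,R)}+1\Big) \leq 2a(r)\frac{\log\rho_R}{N(r)}\,|R| + \log n.
$$
Since $\rho_R > e^{N_*/2} = (\log n)^2$, we have $\log n = o(|R|)$. Finally, $1-2a(r)\log\rho_R/N(r) \geq 1-2/\kappa > 1/5$, so the error terms can be absorbed into the factor $1/2-o(1)$.
\end{proof}

\begin{claim} \label{c::recursion}
Let $rp$ be a child of a stem $r$ with $a = a(r) < 1$, and let $u = N(rp)/N(r)$. Then $a(rp) \leq u/(1-a)^2$.
\end{claim}

\begin{proof}
The proper divisors of $rp$ are $r$ itself and the numbers $e$ and $ep$, where $e$ is a proper divisor of $r$. Put $w_e = N(r)/N(e)$, so that $\sum_e w_e = a$. The divisors $r$ and $e$ contribute $u$ and $uw_e$ to $a(rp)$. Since $\log p \leq N(r)$, the divisor $ep$ contributes at most
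$$
\frac{uN(r)}{N(e)-N(r)} = \frac{uw_e}{1-w_e} \leq \frac{uw_e}{1-a}.
$$
Therefore $a(rp) \leq u\big(1+a+\frac{a}{1-a}\big) \leq u/(1-a)^2$.
\end{proof}

For a stem $r$, let $G(r)$ be the number of alive multiples of $r$ in $(n/2,n]$.

\begin{claim} \label{c::count}
There is a constant $c > 0$ such that every alive stem $r$ with $N(r) \geq N_*$ satisfies
\begin{equation} \label{eq::count}
G(r) \geq c \cdot \frac nr \cdot N(r)^{\beta-1} N_*^{-\beta} \big(1-\kappa a(r)\big).
\end{equation}
\end{claim}

\begin{proof}
We use downward induction on $r$. Write $M = n/r$, $N = \log M$ and $a = a(r)$. We may assume that $a < 1/\kappa$, as otherwise the right-hand side of~\eqref{eq::count} is not positive.

Suppose first that $N \leq KN_*$. Since $(1+\varepsilon)^2 < 2$, some range lies in $(M/2,M]$. For $p$ in this range we have $rp \in (n/2,n]$. So Claim~\ref{c::children} gives $G(r) \geq c_1M/N$, where $c_1 > 0$ depends only on $\varepsilon$. The right-hand side of~\eqref{eq::count} is at most $cK^\beta M/N$, and we set $c = c_1K^{-\beta}$.

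Now suppose that $N > KN_*$. Put $v = (1-a)^2/\kappa$ and $u_p = 1-\log p/N$, and let $\mathcal P$ be the set of primes $p$ with $1/K \leq u_p \leq v$. As $v < 0.39$, every $p \in \mathcal P$ yields a child $rp$ of $r$. This child satisfies $N(rp) = u_pN > N_*$, and $1-\kappa a(rp) \geq 1-u_p/v$ by Claim~\ref{c::recursion}. Distinct children have no common multiple up to $n$. Hence the induction hypothesis gives
\begin{equation} \label{eq::step}
G(r) \geq \sum_{\substack{p \in \mathcal P \\ rp \text{ alive}}} G(rp) \geq cMN^{\beta-1}N_*^{-\beta} \sum_{\substack{p \in \mathcal P \\ rp \text{ alive}}} \frac{\varphi(u_p)}{p},
\end{equation}
where $\varphi(u) = (1-u/v)u^{\beta-1}$.

On $[1/K,v]$ the function $\varphi$ is non-negative, bounded and Lipschitz, uniformly in $a$. Within a range $R$ the values of $1/p$ differ by a factor of at most $1+\varepsilon$, and $u_p = 1-\log\rho_R/N+O(1/N)$. Thus for every range $R$ lying in $[M^{1-v},M^{1-1/K}]$, Claim~\ref{c::children} gives
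$$
\sum_{\substack{p \in R \\ rp \text{ alive}}} \frac{\varphi(u_p)}{p} \geq \frac{1}{2(1+\varepsilon)} \sum_{p \in R} \frac{\big(1-2a(1-u_p)\big)\varphi(u_p)-o(1)}{p}.
$$
We sum this over $R$. By Mertens' estimate, $\sum_{p \in \mathcal P} 1/p = O(1)$, and the primes of $\mathcal P$ in the two boundary ranges contribute $o(1)$ to this sum. Mertens' estimate also shows that the sum of $1/p$ over the primes with $u' \leq u_p \leq u''$ is $\int_{u'}^{u''} du/(1-u)+o(1)$, uniformly for $1/K \leq u' \leq u'' \leq v$. Consequently, the last sum in~\eqref{eq::step} is at least
$$
\frac{1}{2(1+\varepsilon)} \int_{1/K}^{v} \big(1-2a(1-u)\big)\varphi(u)\,\frac{du}{1-u} - o(1).
$$
By Lemma~\ref{lem::constants} this is at least $1-\kappa a+\delta-o(1) \geq 1-\kappa a$, which proves~\eqref{eq::count}.
\end{proof}

Finally, the stem $1$ is alive and $a(1) = 0$. By Lemma~\ref{lem::protect}(c) and Claim~\ref{c::count},
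$$
s(n) \geq G(1) \geq \frac{cn}{(\log n)^{1-\beta}(4\log\log n)^{\beta}}.
$$
Since $\beta > 0.3$, this exceeds $n/(\log n)^{0.7}$ for large $n$. \hfill$\Box$

\section{Concluding remarks and open problems} \label{sec::open}

We have shown that
$$
0.53 \leq \frac{\log(n/s(n))}{\log\log n} \leq 0.7
$$
for all large $n$. We do not expect either constant to be sharp. On the side of Mini, Lemma~\ref{lem::potential} applies to every admissible function. Apart from the rigid numbers, our weights make no use of the fact that only a whole number of primes of a given size fits into a move of Max. On the side of Max, the block sizes are rounded down to powers of two, and only numbers with rapidly decreasing prime factors are defended. The estimates in both proofs treat all scales of prime factors alike, which suggests the following.

\begin{conjecture}
There is a constant $\theta$, independent of the first player, such that $s(n) = n/(\log n)^{\theta+o(1)}$.
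\end{conjecture}

If so, then $1/2 < \theta < 1$ by our results, and we have no candidate for its value. It would be interesting to know whether the best choice of weights in Lemma~\ref{lem::potential} gives the true exponent. The alternative is that Mini gains a further power of $\log n$ by obstructing the products with which Max protects small numbers.

\end{document}
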